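\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hi}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}

\title{Assisted entanglement concentration and R\'enyi entropies of random tensor networks via chains of bipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

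\begin{abstract}
Two parties who share many copies of a pure state with $m$ helpers can distill maximally entangled pairs at a rate equal to the smallest entanglement entropy across a cut separating them. The error exponents of this task are known for $m\le1$. With more helpers the cuts cross, and the spectra of their marginals cannot be measured together. The same obstacle arises for random tensor networks, where the modified cosmic brane prescription predicts the R\'enyi entropies of order $\alpha<1$ in terms of a joint distribution of the areas of all cuts.

We solve both problems for tensor powers of an arbitrary pure state and for any $m$. The R\'enyi entropy rate of every order $\alpha\in(0,1)$ equals a single-copy minimum over factorizations of the state along chains of nested cuts, and a Legendre transform of this minimum is the strong converse exponent of assisted concentration. The proof shows that an optimal factorization produces a tilted state for which every cut of the chain is minimal, and then extrapolates from the von Neumann entropy of that state by complex interpolation. We also determine the direct exponent and the optimal deterministic rate.
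\end{abstract}

\section{Introduction}\label{sec:introduction}

We study two questions about a unit vector $\psi\in\Hi=\Hi_A\otimes\Hi_B\otimes\Hi_1\otimes\dots\otimes\Hi_m$, where all spaces are finite-dimensional. A \emph{cut} is a subset $S\subseteq[m]$. It stands for the bipartition with $\Hi_{AS}=\Hi_A\otimes\bigotimes_{j\in S}\Hi_j$ on one side, and we write $\psi_{AS}$ for the marginal on this space. The smallest entropy of a cut is
\begin{equation}
h(\psi)=\min_{S\subseteq[m]}H(\psi_{AS}).
\end{equation}

The first question concerns the entanglement of assistance \cite{DFMSTU}. The parties $1,\dots,m$ help $A$ and $B$ to turn $\psi^{\otimes n}$ into a maximally entangled state $\Phi_K$ of Schmidt rank $K=\lceil2^{nR}\rceil$, using local operations and classical communication (LOCC). Let $p_n(R)$ be the supremum of the probabilities with which this can be done exactly. The threshold rate is $h(\psi)$ \cite{SVW,HOW}. The problem is to find how fast $p_n(R)$ tends to $0$ above the threshold (the \emph{strong converse exponent}) and to $1$ below it (the \emph{direct exponent}).

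The second question concerns random tensor networks \cite{HNQTWY,CLPWW}. Here $1,\dots,m$ are the bulk vertices, $A$ is a boundary region, $B$ is its complement, and $\psi^{\otimes n}$ is the background state. Contracting each bulk vertex with an independent Gaussian tensor leaves a random vector on $AB$. Let $\rho_n$ be its normalized marginal on $A$. The problem is to find the growth rate of the R\'enyi entropy $H_\alpha(\rho_n)$. For integer $\alpha\ge2$ the replica method gives $\min_SH_\alpha(\psi_{AS})$, but for $\alpha<1$ this formula is false \cite{DKR}.

Both questions are about atypical parts of $\psi^{\otimes n}$ in which all cuts are highly entangled at once. For $m=1$ such a part can be selected by measurements on $A$ and $B$. For $m\ge2$ two things go wrong. The spectrum of an intermediate cut is not accessible to any single party, and the measurements that estimate the spectra of crossing cuts, such as $\{1\}$ and $\{2\}$, do not commute. We show that the answer nevertheless involves only one chain of nested cuts, which depends on $\psi$ and $\alpha$.

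\subsection{Overview of results}

For $t>0$ consider the single-copy quantity
\begin{equation}\label{eq:zeta}
\zeta(t)=\min\Big\{\log\norm{\xi}^2+\sum_{i=1}^l\log\norm{a_i}_{2/\theta_i}^2\ \Big|\ \psi=a_1a_2\cdots a_l\,\xi\Big\}.
\end{equation}
The minimum is over chains of cuts $S_1\subsetneq\dots\subsetneq S_l$, positive weights $\theta_i$ with sum $t$, operators $a_i$ on $\Hi_{AS_i}$, and vectors $\xi\in\Hi$. The norms of the $a_i$ are Schatten (quasi-)norms. Let
\begin{equation}\label{eq:exponent}
e^*(R)=\sup_{t>0}\big[tR-\zeta(t)\big],\qquad R_\infty=\sup_{t>0}\frac{\zeta(t)}{t}.
\end{equation}
\begin{itemize}
\item We show that for every $t>0$ there is a unit vector $\varphi$ such that
\[
\psi=2^{\zeta(t)/2}\,\varphi_{AS_1}^{\theta_1/2}\cdots\varphi_{AS_l}^{\theta_l/2}\,\varphi,
\]
where each $S_i$ has the smallest entropy among \emph{all} cuts of $\varphi$ (Proposition~\ref{prop:stationary}).
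\item We prove that $\frac1nH_\alpha(\rho_n)\to\zeta(t)/t$ almost surely, for every $\alpha\in(0,1)$ and $t=(1-\alpha)/\alpha$ (Theorem~\ref{thm:renyi}). This also determines the tail of the entanglement spectrum (Corollary~\ref{cor:tail}).
\item We prove that $p_n(R)=2^{-ne^*(R)+o(n)}$ for $R<R_\infty$, and that $p_n(R)$ is eventually zero for $R>R_\infty$. The exponent is attained with non-adaptive measurements by the helpers, and separable operations cannot improve it (Theorem~\ref{thm:strongconverse}).
\item We show that the direct exponent is the minimum of the bipartite direct exponents of the cuts, and that the optimal deterministic rate is $\min_SH_\infty(\psi_{AS})$ (Theorem~\ref{thm:direct}).
\end{itemize}
No assumption is made on $\psi$. The results concern tensor powers and hold to leading order in $n$. Remark~\ref{rem:onecopy} shows that the formula has no analogue for a single copy.

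Section~\ref{sec:preliminaries} fixes notation and prepares two analytic estimates. Section~\ref{sec:chains} studies the minimization in \eqref{eq:zeta}. Section~\ref{sec:networks} treats random tensor networks, and Section~\ref{sec:exponents} derives the error exponents.

\subsection{Relation to previous work}

\paragraph{Error exponents.}
For $m=0$ both exponents were found by Hayashi, Koashi, Matsumoto, Morikoshi and Winter \cite{HKMMW}. In that case $\zeta(t)=tH_\alpha(\psi_A)$. The closest earlier work is that of Vrana \cite{Vrana25}, who solved the case $m=1$ and showed that the strong converse trade-off is in general worse than that of either cut alone. Our results extend his to every $m$.

For several helpers, the threshold rate is due to Horodecki, Oppenheim and Winter \cite{HOW}. Dutil \cite{Dutil} isolated the difficulty caused by overlapping marginals, and Colomer and Winter \cite{CW} circumvented it to obtain one-shot achievability bounds below the threshold. We know of no earlier determination of the strong converse exponent for $m\ge2$. Its endpoint $R_\infty$, where any nonzero success probability is allowed, is the logarithm of the asymptotic commutative rank studied in \cite{ALP}.

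\paragraph{Random tensor networks.}
Cheng, Lancien, Penington, Walter and Witteveen \cite{CLPWW} described the entanglement spectrum when there are one or two non-intersecting minimal cuts. For tensor powers their result concerns the central limit scale, whereas R\'enyi entropies probe large deviations.

In holography, Dong, Kudler-Flam and Rath \cite{DKR} corrected the cosmic brane prescription \cite{Dong} for $\alpha<1$. If the entropies $\mathcal{A}_i$ of the candidate surfaces have a joint distribution $P$, their proposal reads
\begin{equation}\label{eq:brane}
\Tr\rho^\alpha\approx\max_{\mathcal{A}}P(\mathcal{A})^\alpha\,2^{(1-\alpha)\min_i\mathcal{A}_i}.
\end{equation}
Penington and Rath \cite{PR} derived it for two surfaces, using that each of the two areas can be measured from one side of the boundary. For a general background state with crossing cuts there is no joint distribution $P$. Theorem~\ref{thm:renyi} gives the formula that replaces \eqref{eq:brane} in the tensor network model, and it reduces to \eqref{eq:brane} for link states (Example~\ref{ex:links}). We make no claim about gravitational path integrals.

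\paragraph{Weighted bipartitions and interpolation.}
The idea of bounding conversion rates by a weighted combination of bipartitions comes from the quantum functionals \cite{CVZ} and their R\'enyi versions \cite{Vrana23,BV}. The monotones of Bug\'ar and Vrana \cite{BV}, defined by limits over many copies, allow weights on any bipartitions and give converse bounds of the shape \eqref{eq:exponent}. The main point of this paper is the matching achievability.

The factorizations in \eqref{eq:zeta} are modelled on Pisier's vector-valued Schatten norms \cite{Pisier}. We use Hirschman's interpolation theorem \cite{Hirschman} in the log-majorization form of \cite{SBT,HKT}. Extrapolation to Schatten exponents below $1$ was used by Pisier and Ricard \cite{PiRi} to prove noncommutative Khintchine inequalities.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Schatten norms and entropies}

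Logarithms are to base $2$, and $D=\dim\Hi$. An operator on some of the tensor factors acts as the identity on the others, but its norms are always computed on the space where it was defined. For $\sigma\ge0$ and $z\in\mathbb{C}$, the power $\sigma^z$ is taken on the support and is zero on the kernel.

We regard a bipartite vector $v$ as a matrix with singular values $s_1\ge s_2\ge\dots$, and put
\begin{equation}
\norm{v}_q=\Big(\sum_js_j^q\Big)^{1/q},\qquad\tau_k(v)=\sum_{j>k}s_j^2=\min_{\operatorname{rank}u\le k}\norm{v-u}^2.
\end{equation}
The parameters $\alpha\in(0,1)$, $t\in(0,\infty)$ and $p\in(0,2)$ are always related by
\begin{equation}
t=\frac{1-\alpha}{\alpha},\qquad p=2\alpha=\frac{2}{1+t}.
\end{equation}
A unit vector $v$ with marginal $\rho$ has $\log\norm{v}_p^2=tH_\alpha(\rho)$, where $H_\alpha(\rho)=\frac1{1-\alpha}\log\Tr\rho^\alpha$. The function $\norm{\cdot}_p^{\min(1,p)}$ is subadditive \cite{Bhatia}, and hence so is $\norm{\cdot}_p^\alpha$. Strong subadditivity \cite{LR} says that $S\mapsto H(\psi_{AS})$ is submodular.

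\subsection{Bipartite entanglement concentration}

The largest probability of converting a bipartite unit vector $v$ into $\Phi_K$ by LOCC is \cite{LP,Vidal}
\begin{equation}
P_K(v)=\min_{0\le k<K}\frac{K}{K-k}\,\tau_k(v).
\end{equation}
In particular $P_K(v)=1$ if $s_1^2\le1/K$, and
\begin{equation}\label{eq:vidal}
\tau_{K-1}(v)\le P_K(v)\le\sum_j\min\{s_j^2,1/K\}.
\end{equation}
For the upper bound, let $k$ be the number of $j$ with $s_j^2>1/K$, and average the bounds $1$ and $K\tau_k/(K-k)$ with weights $k/K$ and $1-k/K$.

\subsection{Gaussian contractions}

Let $g_j$ be a linear functional on $\Hi_j^{\otimes n}$, with all coordinates of $g_1,\dots,g_m$ independent standard complex Gaussians. For $v\in\Hi^{\otimes n}$ define
\begin{equation}
M(v)=(I_A\otimes I_B\otimes g_1\otimes\dots\otimes g_m)v,\qquad\N_q(v)=\big(\E\norm{M(v)}_q^q\big)^{1/q}.
\end{equation}
The state $\rho_n$ is the normalized marginal of $M(\psi^{\otimes n})$. We have $\N_2(v)=\norm{v}$. The function $\N_q$ is invariant under local isometries, $\N_p^\alpha$ is subadditive, and $\log\N_q(v)$ is convex in $1/q$ by H\"older's inequality.

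The noncommutative Khintchine inequality \cite{LustPiquard,Pisier} states that for $\beta\ge1$, matrices $T_k$ and independent standard Gaussians $\gamma_k$,
\begin{equation}\label{eq:khintchine}
\E\Big\lVert\sum_k\gamma_kT_k\Big\rVert_{2\beta}^{2\beta}\le C_\beta\Big[\Tr\Big(\sum_kT_kT_k^*\Big)^\beta+\Tr\Big(\sum_kT_k^*T_k\Big)^\beta\Big].
\end{equation}
It implies the minimum-cut law in the following form.

\begin{lemma}\label{lem:mincut}
For $0\ne\chi\in\Hi$ and $0<q<2$,
\begin{equation}
\liminf_{n\to\infty}\frac1n\log\N_q(\chi^{\otimes n})\ge\log\norm{\chi}+\Big(\frac1q-\frac12\Big)h(\chi/\norm{\chi}).
\end{equation}
\end{lemma}
\begin{proof}
Assume $\norm{\chi}=1$ and let $\beta>1$. When one helper is contracted, the two terms on the right of \eqref{eq:khintchine} correspond to placing that helper on one or the other side of the bipartition. Applying the inequality to one helper at a time therefore gives
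\[
\N_{2\beta}(\chi^{\otimes n})^{2\beta}\le C_\beta^m\sum_S(\Tr\chi_{AS}^\beta)^n.
\]
By convexity in $1/q$ and $\N_2=1$,
\[
\frac{\log\N_q(\chi^{\otimes n})}{1/q-1/2}\ge\frac{\log\N_{2\beta}(\chi^{\otimes n})}{1/(2\beta)-1/2}\ge n\min_SH_\beta(\chi_{AS})-O(1).
\]
Divide by $n$, let $n\to\infty$, and then let $\beta\to1$.
\end{proof}

\subsection{Complex interpolation}

Let $\mu_\eta$ be the harmonic measure of the strip $0\le\operatorname{Re}z\le1$ at $\eta\in(0,1)$. It gives mass $1-\eta$ to the line $\operatorname{Re}z=0$ and mass $\eta$ to the line $\operatorname{Re}z=1$. Its density at $1+iy$ is \cite{Hirschman}
\begin{equation}\label{eq:kernel}
w_\eta(y)=\frac{\sin\pi\eta}{2(\cosh\pi y+\cos\pi\eta)}.
\end{equation}
Note that $w_\eta(y)\ge\eta/13$ if $\eta\le1/2$ and $|y|\le1$.

\begin{lemma}\label{lem:interpolation}
Let $v:\mathbb{C}\to\Hi^{\otimes n}$ be entire and bounded on the strip. Suppose that $\norm{v(iy)}\le1$ and $\N_p(v(1+iy))\le c(y)$ for all real $y$, where $c$ is a measurable function with finitely many values, all positive. If $1/q=(1-\eta)/2+\eta/p$, then
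\begin{equation}
\log\N_q(v(\eta))\le\int_{\mathbb{R}}w_\eta(y)\log c(y)\,dy.
\end{equation}
\end{lemma}
\begin{proof}
Fix $g_1,\dots,g_m$ and let $s_j(z)$ be the singular values of $M(v(z))$. The sum $\sum_{j\le k}\ln s_j(z)$ is the logarithm of the operator norm of the $k$th exterior power of $M(v(z))$. It is therefore subharmonic and bounded above, and its value at $\eta$ is at most its $\mu_\eta$-average. Thus $(s_j(\eta))_j$ is weakly log-majorized by the nonincreasing sequence $b_j=\exp\int\ln s_j\,d\mu_\eta$, which implies $\sum_js_j(\eta)^q\le\sum_jb_j^q$ \cite[Chapter II]{Bhatia}.

Put $(p_z,c_z)=(2,1)$ for $z=iy$ and $(p_z,c_z)=(p,c(y))$ for $z=1+iy$. Then $d\nu=(q/p_z)\,d\mu_\eta$ is a probability measure, and Jensen's inequality gives
\[
b_j^q\le\exp\Big(q\int\ln c_z\,d\mu_\eta\Big)\int\Big(\frac{s_j(z)}{c_z}\Big)^{p_z}d\nu(z).
\]
After summing over $j$ and taking the expectation, the last integral is at most $1$.
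\end{proof}

\section{Factorizations along chains of cuts}\label{sec:chains}

In this section we show that a factorization yields low-rank approximations, and that an optimal one satisfies a self-consistency equation.

\begin{definition}
A \emph{$t$-factorization} of a vector $v$ is an equation $v=a_1\cdots a_l\xi$ together with cuts $S_1\subsetneq\dots\subsetneq S_l$ and weights $\theta_i>0$ of sum $t$, such that $a_i$ is an operator on $\Hi_{AS_i}$ with $\norm{a_i}_{2/\theta_i}\le1$.
\end{definition}

By homogeneity, $2^{\zeta(t)}$ is the least value of $\norm{\xi}^2$ over the $t$-factorizations of $\psi$. We always have $l\le m+1$. The tensor power of a $t$-factorization of $\psi$ is a $t$-factorization of $\psi^{\otimes n}$.

\begin{lemma}\label{lem:attained}
The minimum in \eqref{eq:zeta} is attained, and $0\le\zeta(t)\le t\min_SH_\alpha(\psi_{AS})$.
\end{lemma}
\begin{proof}
The lower bound holds because the $a_i$ are contractions. For the upper bound take $l=1$, $\sigma=\psi_{AS}^\alpha/\Tr\psi_{AS}^\alpha$, $a_1=\sigma^{t/2}$ and $\xi=\sigma^{-t/2}\psi$.

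Allowing $\theta_i=0$, with the operator norm, does not change the infimum, because such a factor can be absorbed into the factor on its right. With this convention it suffices to consider the finitely many maximal chains. For each of them the admissible triples $(\theta,a,\xi)$ with $\norm{\xi}$ bounded by a constant form a compact set, since $\norm{a}_{2/\theta}$ is jointly continuous in $a$ and $\theta\in[0,t]$.
\end{proof}

\begin{lemma}\label{lem:lowrank}
Let $v=a_1\cdots a_l\xi$ be a $t$-factorization and $K\ge1$ an integer. Then $v=u_1+\dots+u_l+v'$, where the Schmidt ranks of the $u_i$ across the respective cuts $S_i$ have sum less than $K$, and
\begin{equation}
\norm{v'}^2\le\Big(\frac{m+1}{K}\Big)^t\norm{\xi}^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $k=\lceil K/l\rceil$. The $k$th singular value of $a_i$ is at most $k^{-\theta_i/2}$. Hence $a_i=a_i'+a_i''$, where $a_i'$ has rank less than $k$ and $\norm{a_i''}_\infty\le k^{-\theta_i/2}$. Put
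\[
u_i=a_1''\cdots a_{i-1}''\,a_i'\,a_{i+1}\cdots a_l\xi,\qquad v'=a_1''\cdots a_l''\xi.
\]
The cuts are nested, so $a_1''\cdots a_{i-1}''a_i'$ is an operator on $\Hi_{AS_i}$, and its rank is less than $k$. Finally, $l(k-1)<K$ and $\norm{v'}^2\le k^{-t}\norm{\xi}^2$.
\end{proof}

\begin{definition}
A \emph{stationary representation} of $\psi$ of weight $t$ is an equation
\begin{equation}\label{eq:stationary}
\psi=c\,\varphi_{AS_1}^{\theta_1/2}\cdots\varphi_{AS_l}^{\theta_l/2}\,\varphi,
\end{equation}
where $c>0$, $\varphi$ is a unit vector, $S_1\subsetneq\dots\subsetneq S_l$, the $\theta_i>0$ have sum $t$, and $H(\varphi_{AS_i})=h(\varphi)$ for all $i$.
\end{definition}

\begin{proposition}\label{prop:stationary}
For every $t>0$ there is a stationary representation of weight $t$ with $\log c^2=\zeta(t)$.
\end{proposition}
\begin{proof}
Take an optimal factorization with $\norm{a_i}_{2/\theta_i}=1$, and denote the objective function in \eqref{eq:zeta} by $J$. Apply the polar decomposition to $a_1,a_2,\dots$ in turn, each time moving the unitary into the next factor. This gives $a_i=\sigma_i^{\theta_i/2}$ with states $\sigma_i$. Put $c=\norm{\xi}$, $\varphi=\xi/c$, $a_{l+1}=\xi$ and $\sigma_{l+1}=|\varphi\rangle\langle\varphi|$.

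Let $\sigma$ be a state, $a=\sigma^{\theta/2}$, and $X$ a Hermitian operator. Since $ae^{2\epsilon X}a$ is positive definite on the support of $a$, the quantity $\norm{e^{\epsilon X}a}_{2/\theta'}=\norm{ae^{\epsilon X}}_{2/\theta'}$ is smooth in $(\epsilon,\theta')$. Differentiating gives
\begin{equation}\label{eq:derivatives}
\frac{d}{d\epsilon}\Big|_{0}\ln\norm{e^{\epsilon X}a}_{2/\theta}=\Tr\sigma X,\qquad\frac{d}{d\epsilon}\Big|_{0}\log\norm{a}_{2/(\theta+\epsilon)}^2=H(\sigma).
\end{equation}
The first formula also holds for $a_{l+1}$ and $\sigma_{l+1}$, with the Euclidean norm. We use three variations.

First, for $X$ on $\Hi_{AS_i}$, replace $(a_i,a_{i+1})$ by $(a_ie^{\epsilon X},e^{-\epsilon X}a_{i+1})$. The derivative of $J$ vanishes, so $\Tr\sigma_iX=\Tr\sigma_{i+1}X$. Thus $\sigma_i$ is the marginal of $\sigma_{i+1}$. It follows that $\sigma_i=\varphi_{AS_i}$ for all $i\le l$, which is equation \eqref{eq:stationary}.

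Second, move weight between two members of the chain while keeping the operators fixed. By \eqref{eq:derivatives}, the entropies $H(\varphi_{AS_i})$ all have the same value $h_0$.

Third, let $T$ be a cut outside the chain that is comparable with every $S_i$, and let $i\in\{0,\dots,l\}$ be the number of members that it contains. Put $b=\varphi_{AT}^{\epsilon/2}$, and let $X=-\frac12\ln\varphi_{AT}$ on the support of $\varphi_{AT}$ and $X=0$ on its kernel. Then $be^{\epsilon X}$ is the support projection of $\varphi_{AT}$. It fixes $a_{i+1}$, because $\varphi_{AT}$ is a marginal of $\sigma_{i+1}$. So for small $\epsilon>0$ we may replace $a_{i+1}$ by the two factors $b$ and $e^{\epsilon X}a_{i+1}$, give $T$ the weight $\epsilon$, and decrease $\theta_1$ by $\epsilon$. As $\norm{b}_{2/\epsilon}=1$, this changes $J$ by $\epsilon(H(\varphi_{AT})-h_0)+O(\epsilon^2)$. Hence $H(\varphi_{AT})\ge h_0$.

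It remains to consider an arbitrary cut $T$. Write $H(S)$ for $H(\varphi_{AS})$, and put
\[
T_0=T\cap S_1,\qquad T_i=(T\cup S_i)\cap S_{i+1}\quad(1\le i<l),\qquad T_l=T\cup S_l.
\]
Each of these is comparable with the whole chain. Submodularity gives
\begin{align*}
H(T)+H(S_1)&\ge H(T_0)+H(T\cup S_1),\\
H(T\cup S_i)+H(S_{i+1})&\ge H(T_i)+H(T\cup S_{i+1})\qquad(1\le i<l).
\end{align*}
Adding these inequalities yields $H(T)+lh_0\ge\sum_{i=0}^lH(T_i)\ge(l+1)h_0$. Therefore $h_0=h(\varphi)$.
\end{proof}

\section{R\'enyi entropies of random tensor networks}\label{sec:networks}

We first determine the growth rate of $\N_p(\psi^{\otimes n})$. The upper bound follows from Lemma~\ref{lem:lowrank}.

\begin{lemma}\label{lem:upper}
If $v=a_1\cdots a_l\xi$ is a $t$-factorization of $v\in\Hi^{\otimes n}$, then
\begin{equation}
\N_p(v)^p\le(m+1)(1+n\log D)\norm{\xi}^p.
\end{equation}
\end{lemma}
\begin{proof}
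Contracting the helpers with a product functional does not increase the Schmidt rank across any cut. So in Lemma~\ref{lem:lowrank} the matrix $\sum_iM(u_i)$ has rank less than $K$, and
\[
\E\,\tau_{K-1}(M(v))\le\E\norm{M(v')}_2^2\le((m+1)/K)^t\norm{\xi}^2.
\]
By concavity of $x^\alpha$ and the identity $t\alpha=1-\alpha$,
\[
\E\sum_{K\le j<2K}s_j^p\le K^{1-\alpha}\big(\E\,\tau_{K-1}(M(v))\big)^\alpha\le(m+1)\norm{\xi}^p.
\]
Sum this over the powers of two $K\le D^n$.
\end{proof}

Interpolation will only give a lower bound on average over a family of vectors passing through $\psi$. The next lemma allows us to single out $\psi$ itself.

\begin{lemma}\label{lem:continuity}
For every $0\ne\chi\in\Hi$ and $\gamma>0$ there is a neighbourhood of $\chi$ such that, for all $\chi'$ in it and all $n$,
\begin{equation}
\N_p(\chi'^{\otimes n})\le2^{m/\alpha}2^{\gamma n}\N_p(\chi^{\otimes n}).
\end{equation}
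\end{lemma}
\begin{proof}
Fix an orthonormal product basis of $\Hi$, and a basis vector whose coefficient in $\chi$ has modulus $b>0$. Appending product basis vectors to $\chi^{\otimes k}$ does not change $\N_p$, and neither does permuting the copies.

A local projection on $A$ or $B$ does not increase $\N_p$. A local projection on a helper is the average of two local unitaries, so it increases $\N_p^\alpha$ by a factor of at most $2$. Projecting the last $n-k$ copies of $\chi^{\otimes n}$ onto the chosen basis vector takes one local projection for each party. Hence
\[
b^{\alpha(n-k)}\N_p(\chi^{\otimes k})^\alpha\le2^m\N_p(\chi^{\otimes n})^\alpha.
\]

Now write $\chi'=\chi+\sum_xe_x|x\rangle$ in the product basis, and put $\delta=\sum_x|e_x|^\alpha$. Expanding the tensor power and using subadditivity of $\N_p^\alpha$, we get
\[
\N_p(\chi'^{\otimes n})^\alpha\le\sum_{k=0}^n\binom nk\delta^{n-k}\N_p(\chi^{\otimes k})^\alpha\le2^m(1+\delta b^{-\alpha})^n\N_p(\chi^{\otimes n})^\alpha.
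\]
The claim follows, since $\delta\to0$ as $\chi'\to\chi$.
\end{proof}

\begin{proposition}\label{prop:annealed}
Every stationary representation \eqref{eq:stationary} of weight $t$ satisfies
\begin{equation}
\lim_{n\to\infty}\frac2n\log\N_p(\psi^{\otimes n})=\log c^2=\zeta(t).
\end{equation}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:stationary} it suffices to prove the first equality. Consider the entire function
\begin{equation}
\chi(z)=\varphi_{AS_1}^{z\theta_1/2}\cdots\varphi_{AS_l}^{z\theta_l/2}\,\varphi.
\end{equation}
It satisfies $\chi(0)=\varphi$, $\chi(1)=\psi/c$, and $\norm{\chi(z)}\le1$ for $\operatorname{Re}z\ge0$. For $z=1+iy$ its definition is a $t$-factorization with $\xi=\varphi$. Lemma~\ref{lem:upper} therefore gives
\begin{equation}\label{eq:boundary}
\N_p(\chi(1+iy)^{\otimes n})\le C_n:=\big[(m+1)(1+n\log D)\big]^{1/p}\qquad\text{for all }y\in\mathbb{R}.
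\end{equation}
The case $y=0$ is the required upper bound.

For the lower bound, suppose that there is a $\gamma>0$ such that $\N_p(\chi(1)^{\otimes n})\le2^{-2\gamma n}$ for infinitely many $n$. By Lemma~\ref{lem:continuity} there is a $y_0\in(0,1]$ such that, for these $n$,
\[
\N_p(\chi(1+iy)^{\otimes n})\le2^{m/\alpha}2^{-\gamma n}\qquad\text{whenever }|y|\le y_0.
\]
Let $0<\eta\le1/2$ and $1/q=(1+\eta t)/2$. Apply Lemma~\ref{lem:interpolation} to $\chi(z)^{\otimes n}$, using this bound for $|y|\le y_0$ and \eqref{eq:boundary} elsewhere. With the estimate following \eqref{eq:kernel}, we obtain
\begin{equation}\label{eq:toosmall}
\liminf_{n\to\infty}\frac1n\log\N_q(\chi(\eta)^{\otimes n})\le-\frac{2\gamma y_0}{13}\,\eta.
\end{equation}

On the other hand, by Lemma~\ref{lem:mincut} the left side of \eqref{eq:toosmall} is at least
\begin{equation}\label{eq:firstorder}
\log\norm{\chi(\eta)}+\frac{\eta t}{2}\,h\big(\chi(\eta)/\norm{\chi(\eta)}\big).
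\end{equation}
All support projections of marginals of $\varphi$ fix $\varphi$. Differentiating at $\eta=0$ thus gives
\[
\log\norm{\chi(\eta)}=-\frac\eta2\sum_i\theta_iH(\varphi_{AS_i})+O(\eta^2)=-\frac{\eta t}{2}\,h(\varphi)+O(\eta^2),
\]
where the second equality uses stationarity. Since $h$ is continuous, \eqref{eq:firstorder} is $o(\eta)$ as $\eta\to0$. This contradicts \eqref{eq:toosmall} for small $\eta$.
\end{proof}

To pass from expectations to typical values we need small-ball estimates that do not depend on the dimension.

\begin{lemma}\label{lem:smallball}
There is a constant $C$, depending only on $\alpha$, such that for all $n$ and all nonzero $v\in\Hi^{\otimes n}$,
\begin{equation}
\E\norm{M(v)}_p^{-p}\le C^m\N_p(v)^{-p},\qquad\E\norm{M(v)}_2^{-1}\le\pi^{m/2}\norm{v}^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $f\ge0$ be a nonzero, absolutely homogeneous function on a finite-dimensional complex space, with $f^\alpha$ subadditive. Let $g,g'$ be independent standard Gaussian vectors, and let $U$ be the maximum of $F(z)=f(z_1g+z_2g')$ over unit vectors $z\in\mathbb{C}^2$.

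Suppose that $F\le\delta U$ at two independent unit vectors $z$ and $w$. Every unit vector is a combination of $z$ and $w$ with coefficients of modulus at most $1/|\det(z,w)|$. So $U^\alpha\le2(\delta U/|\det(z,w)|)^\alpha$, that is, $|\det(z,w)|\le2^{1/\alpha}\delta$. For fixed $w$ and uniformly random $z$, the number $|\det(z,w)|^2$ is uniform on $[0,1]$. Hence $F(z)\le\delta U$ has probability at most $4^{1/\alpha}\delta^2$.

A $2\times2$ unitary applied to $(g,g')$ preserves both its distribution and $U$. It follows that $\Pr(f(g)\le\delta U)\le4^{1/\alpha}\delta^2$. Since $f(g')\le U$ and $p<2$,
\[
\E f(g')^p\;\E f(g)^{-p}\le\E\big(U/f(g)\big)^p\le C.
\]
Apply this to $f_j=\E\big[\norm{M(v)}_p^p\mid g_1,\dots,g_j\big]^{1/p}$ as a function of $g_j$. We get $\E_{g_j}f_j^{-p}\le Cf_{j-1}^{-p}$, and iterating proves the first inequality.

For the second, define $f_j$ in the same way with exponent $2$. In suitable Gaussian coordinates $\gamma_k$ of $g_j$ we have $f_j^2=\sum_k\lambda_k|\gamma_k|^2$, with $\lambda_k\ge0$ and $\sum_k\lambda_k=f_{j-1}^2$. Convexity of $x^{-1/2}$ gives $\E_{g_j}f_j^{-1}\le f_{j-1}^{-1}\,\E|\gamma_1|^{-1}=\sqrt\pi f_{j-1}^{-1}$.
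\end{proof}

\begin{theorem}\label{thm:renyi}
Let $\psi\in\Hi$ be any unit vector. Almost surely, for all $\alpha\in(0,1)$,
\begin{equation}
\lim_{n\to\infty}\frac1nH_\alpha(\rho_n)=\frac{\zeta(t)}{t},\qquad t=\frac{1-\alpha}{\alpha}.
\end{equation}
The function $\zeta$ is convex and continuously differentiable, and $\zeta(t)/t\to h(\psi)$ as $t\to0$. Moreover, $\zeta'(t)=h(\varphi)$ for every stationary representation of weight $t$.
\end{theorem}
\begin{proof}
Let $M_n=M(\psi^{\otimes n})$. Markov's inequality, applied to the positive moments and to the negative moments in Lemma~\ref{lem:smallball}, shows that the deviations
\[
\big|\log\norm{M_n}_p-\log\N_p(\psi^{\otimes n})\big|\quad\text{and}\quad\big|\log\norm{M_n}_2\big|
\]
exceed $\gamma n$ with exponentially small probability, for each $\gamma>0$. By the Borel--Cantelli lemma and Proposition~\ref{prop:annealed}, $\frac2n\log\norm{M_n}_p\to\zeta(t)$ and $\frac1n\log\norm{M_n}_2\to0$ almost surely. Since $tH_\alpha(\rho_n)=2\log(\norm{M_n}_p/\norm{M_n}_2)$, this proves the limit for each fixed $\alpha$.

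The function $\log\N_p$ is convex in $1/p=(1+t)/2$, so $\zeta$ is convex and hence continuous. As $H_\alpha$ is monotone in $\alpha$, convergence for all rational $\alpha$ implies convergence for all $\alpha$. Lemmas~\ref{lem:mincut} and~\ref{lem:attained} give $h(\psi)\le\zeta(t)/t\le\min_SH_\alpha(\psi_{AS})$, which settles the limit $t\to0$.

Finally, a stationary representation of weight $t$ is an optimal factorization, by Proposition~\ref{prop:annealed}. Keeping its operators fixed and varying $\theta_1$ gives a smooth upper bound on $\zeta$ near $t$. This bound is tight at $t$, and by \eqref{eq:derivatives} its derivative there is $h(\varphi)$. A convex function touched from above by a smooth function is differentiable at that point, with the same derivative. A differentiable convex function is continuously differentiable.
\end{proof}

In the language of \cite{Dong,DKR}, the vector $\varphi$ is the back-reacted background, the $S_i$ carry branes that share the total weight $t$, and $\zeta'(t)$ is the refined R\'enyi entropy.

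\begin{corollary}\label{cor:tail}
Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\rho_n$. Almost surely, for all $0\le R<R_\infty$,
\begin{equation}
\lim_{n\to\infty}-\frac1n\log\sum_{j\ge2^{nR}}\lambda_j=e^*(R).
\end{equation}
\end{corollary}
\begin{proof}
Put $L_n(t)=\max_jj^{1+t}\lambda_j$. Since $(1+t)\alpha=1$, we have
\[
L_n(t)^\alpha\le\Tr\rho_n^\alpha\le(1+n\ln D)L_n(t)^\alpha.
\]
So $L_n(t)=2^{n\zeta(t)+o(n)}$ by Theorem~\ref{thm:renyi}. The estimate $\sum_{j\ge K}\lambda_j\le(1+1/t)K^{-t}L_n(t)$ shows that the lower limit is at least $tR-\zeta(t)$, for every $t>0$.

Conversely, fix $t$ with $\zeta'(t)>R$, which exists because $R<R_\infty$. Let $j_n$ attain the maximum in $L_n(t)$. For every $t'>0$ we have $L_n(t')\ge j_n^{t'-t}L_n(t)$. Letting $t'\to t$ from both sides shows that $\frac1n\log j_n\to\zeta'(t)$. For large $n$, therefore,
\[
\sum_{j\ge2^{nR}}\lambda_j\ge\tfrac12j_n\lambda_{j_n}=\tfrac12j_n^{-t}L_n(t),
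\]
and the upper limit is at most $t\zeta'(t)-\zeta(t)$. Let $t$ decrease to $t_0=\inf\{t>0\mid\zeta'(t)>R\}$. If $t_0>0$ the bound tends to $t_0R-\zeta(t_0)$, and if $t_0=0$ it tends to $0$. In both cases the limit is at most $e^*(R)$.
\end{proof}

\begin{example}\label{ex:links}
Let $\psi$ be a product of bipartite pure states on the edges of a graph with vertices $A,B,1,\dots,m$, with squared Schmidt coefficients $P_e$ on the edge $e$. Put $\zeta_e(s)=sH_{1/(1+s)}(P_e)$. Then
\begin{equation}\label{eq:links}
\zeta(t)=\min_x\sum_{e=uv}\zeta_e(|x_u-x_v|)=\max_{(Q_e)}\Big[t\min_S\sum_{e\in\partial S}H(Q_e)-\sum_eD(Q_e\Vert P_e)\Big].
\end{equation}
Here $x$ ranges over functions from the vertices to $[0,t]$ with $x_A=t$ and $x_B=0$, the $Q_e$ are probability distributions, and $\partial S$ is the set of edges crossing the cut $S$. The last expression is the prescription \eqref{eq:brane}.

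To see this, take a minimizer $x$. Let the $S_i$ be given by its superlevel sets, with the gaps between consecutive values as the weights $\theta_i$. Put $t_e=|x_u-x_v|$, and let $\varphi$ be the product of the link states with $Q_e\propto P_e^{1/(1+t_e)}$. Applying the factors from right to left shows that \eqref{eq:stationary} holds with $\log c^2=\sum_e\zeta_e(t_e)$. Each $\zeta_e$ is nondecreasing with $\zeta_e'(t_e)=H(Q_e)$. So comparing $x$ with $x-\epsilon1_{AS_i}+\epsilon1_{AT}$ gives $H(\varphi_{AS_i})\le H(\varphi_{AT})$ for every cut $T$. The representation is thus stationary, and the first equality follows from Proposition~\ref{prop:annealed}. The second follows from $\zeta_e(s)=\max_Q[sH(Q)-D(Q\Vert P_e)]$, with equality at the $Q_e$ above.

For a path of $m+1$ identical links the entropy rate is $H_{\alpha'}(P)$, where $\alpha'=(m+1)\alpha/(m\alpha+1)$. Unless $P$ is uniform on its support, the minimizing $x$ puts weight on all $m+1$ cuts of the path.
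\end{example}

\begin{remark}\label{rem:onecopy}
Theorem~\ref{thm:renyi} does not come from a one-copy comparison with chains. Let $m=2$, and let $\psi$ be the equal superposition, on locally orthogonal subspaces, of two states: one has pairs $\Phi_d$ on $A1$ and $2B$, and the other has them on $A2$ and $1B$. Every cut has entropy $\log2d$, so $\zeta(t)/t\ge\log2d$. However, $M(\psi)$ always has rank at most $2$.
\end{remark}

\section{Error exponents for assisted concentration}\label{sec:exponents}

\subsection{The strong converse exponent}

\begin{theorem}\label{thm:strongconverse}
For every unit vector $\psi\in\Hi$ and $0\le R<R_\infty$,
\begin{equation}
\lim_{n\to\infty}-\frac1n\log p_n(R)=e^*(R).
\end{equation}
If $R>R_\infty$, then $p_n(R)=0$ for all large $n$. The same statements hold when LOCC is replaced by separable operations.
\end{theorem}
\begin{proof}
Let $K=\lceil2^{nR}\rceil$ and consider a separable operation. After measuring all discarded systems in local bases, its successful outcomes are described by product operators $L_x:\Hi^{\otimes n}\to\mathbb{C}^K\otimes\mathbb{C}^K$ whose helper factors are linear functionals. They satisfy $\sum_xL_x^*L_x\le I$, and $L_x\psi^{\otimes n}=\sqrt{q_x}\,\Phi_K$ up to a phase.

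Apply Lemma~\ref{lem:lowrank}, with $\lceil K/2\rceil$ in place of $K$, to the tensor power of an optimal $t$-factorization. The matrix $\sum_iL_xu_i$ has rank less than $K/2$, so $\norm{L_xv'}^2\ge q_x/2$. Summing over $x$ gives
\begin{equation}
p_n(R)\le2\norm{v'}^2\le2\Big(\frac{2(m+1)}{K}\Big)^t2^{n\zeta(t)}\qquad\text{for all }t>0.
\end{equation}
This shows that the lower limit is at least $e^*(R)$. Letting $t\to\infty$ also shows that $p_n(R)=0$ once $K>2(m+1)2^{nR_\infty}$.

For achievability, each helper measures in an orthonormal basis and announces the result, and $A$ and $B$ then run the optimal bipartite protocol. By \eqref{eq:vidal} the success probability is at least $\sum_x\tau_{K-1}(v_x)$, where the $v_x$ are the unnormalized post-measurement vectors. Choose the bases independently from the Haar measure. The function $\tau_{K-1}(M(\psi^{\otimes n}))$ is homogeneous of degree two in each $g_j$. The direction of $g_j$ is uniform and independent of its norm, and $\E\norm{g_j}^2$ equals the number of outcomes of helper $j$. Hence
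\[
\E\sum_x\tau_{K-1}(v_x)=\E\,\tau_{K-1}(M(\psi^{\otimes n}))=\E\Big[\norm{M(\psi^{\otimes n})}_2^2\sum_{j\ge K}\lambda_j\Big].
\]
By Corollary~\ref{cor:tail}, and since $\frac1n\log\norm{M(\psi^{\otimes n})}_2\to0$ almost surely, this is at least $2^{-ne^*(R)-o(n)}$. Some choice of bases does at least as well as the average.
\end{proof}

\subsection{The direct exponent and the deterministic rate}

Below the threshold the cuts do not interact. We truncate two marginals at once, as is done for $m=1$ in \cite{Vrana25}, and observe that a single measurement serves all cuts. Put
\begin{equation}
e_S(R)=\sup_{\beta>1}(\beta-1)\big(H_\beta(\psi_{AS})-R\big),\qquad R_0=\min_SH_\infty(\psi_{AS}).
\end{equation}

\begin{theorem}\label{thm:direct}
Let $\psi\in\Hi$ be a unit vector.
\begin{enumerate}
\item If $R>R_0$ and $R$ is none of the numbers $H_\infty(\psi_{AS})$, then
\begin{equation}
\lim_{n\to\infty}-\frac1n\log\big(1-p_n(R)\big)=\min_Se_S(R)<\infty.
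\end{equation}
\item If $R<R_0$, then for all large $n$ the conversion can be done with certainty.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K=\lceil2^{nR}\rceil$. Every protocol is a bipartite protocol across each cut $S$. By \eqref{eq:vidal}, $1-p_n(R)$ is therefore at least half the sum of the eigenvalues of $\psi_{AS}^{\otimes n}$ that exceed $2/K$. If $R>H_\infty(\psi_{AS})$, Cram\'er's theorem shows that this sum decays with the finite exponent $e_S(R)$. If $R<H_\infty(\psi_{AS})$, then $e_S(R)=\infty$. This proves the converse in (i).

For achievability the helpers measure in the order $m,m-1,\dots,1$. Let $v$ be the current unit vector, shared by $A,B,1,\dots,j$. For a cut $S\subseteq[j]$ with Schmidt coefficients $s_i$, put
\[
\Delta_\kappa(v,S)=\sum_i(s_i-\sqrt\kappa)_+^2.
\]
This is the squared distance from $v$ to the set of vectors $w$ with $w_{AS}\le\kappa I$. It is attained by applying a contraction on either side of the cut.

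Helper $j$ measures the POVM $\{2^{-d}|\varepsilon\rangle\langle\varepsilon|\}$, where $d$ is the local dimension and $\varepsilon$ ranges over the vectors with entries $\pm1$ in an eigenbasis of the helper's marginal. Each $v_\varepsilon=\langle\varepsilon|v\rangle$ is a unit vector, and the outcomes are equally likely.

Fix $S\subseteq[j-1]$. Let $P$ be the contraction on $AS$ that attains $\Delta_\kappa(v,S)$, and let $Q$ be the contraction on the complement of $AS\cup\{j\}$ that attains $\Delta_\kappa(v,S\cup\{j\})$. They act on disjoint systems, so $w=PQv$ has both of these marginals bounded by $\kappa I$. The tail bound for matrix Rademacher series \cite{Tropp} states that
\[
\Pr\Big(\Big\lVert\sum_k\varepsilon_kT_k\Big\rVert_\infty>u\sqrt\kappa\Big)\le(d_1+d_2)e^{-u^2/2}
\]
for $d_1\times d_2$ matrices with $\sum_kT_kT_k^*\le\kappa I$ and $\sum_kT_k^*T_k\le\kappa I$. Thus $(w_\varepsilon)_{AS}\le n^2\kappa I$ except with probability $\delta_n=2D^ne^{-n^2/2}$. Since $\E\norm{v_\varepsilon-w_\varepsilon}^2=\norm{v-w}^2$,
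\begin{equation}\label{eq:onestep}
\E\,\Delta_{n^2\kappa}(v_\varepsilon,S)\le2\Delta_\kappa(v,S)+2\Delta_\kappa(v,S\cup\{j\})+\delta_n.
\end{equation}
The measurement does not depend on $S$, so we may iterate. The final vector $u$ on $AB$ satisfies
\begin{equation}\label{eq:iterated}
\E\,\Delta_{n^{2m}\kappa}(u,\emptyset)\le2^m\sum_S\Delta_\kappa(\psi^{\otimes n},S)+4^m\delta_n.
\end{equation}

Now $A$ applies the filter that truncates the squared Schmidt coefficients of $u$ at $1/(2K)$. It fails with probability $f=\sum_i(s_i^2-1/(2K))_+\le4\Delta_{1/(8K)}(u,\emptyset)$. If $f\le1/2$, the filtered state can be converted into $\Phi_K$ with certainty. In all cases, therefore, the failure probability is at most $2f$. Take $\kappa=1/(8Kn^{2m})$ in \eqref{eq:iterated}, and use
\[
\Delta_\kappa(\psi^{\otimes n},S)\le\kappa^{1-\beta}(\Tr\psi_{AS}^\beta)^n
\]
with a separate $\beta>1$ for each $S$. This proves (i).

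For (ii), suppose that $v_{AS}\le\kappa I$ for all cuts, which forces $\kappa\ge D^{-n}$. Then $w=v$ above. Call $\varepsilon$ good if all cuts of $v_\varepsilon$ have marginals bounded by $n^2\kappa I$. This fails with probability at most $2^m\delta_n$, so $G=2^{-d}\sum_{\varepsilon\text{ good}}|\varepsilon\rangle\langle\varepsilon|$ satisfies $\norm{G-I}_\infty\le2^mD^n\delta_n$.

Let the helper measure the POVM with vectors $2^{-d/2}G^{-1/2}\varepsilon$, for good $\varepsilon$ only. The resulting states are superexponentially close to the $v_\varepsilon$. For large $n$, every outcome thus has all cut marginals bounded by $2n^2\kappa I$. Starting from $\kappa=2^{-nR_0}$, the final state has $s_1^2\le(2n^2)^m2^{-nR_0}\le1/K$ for large $n$, and it can be converted into $\Phi_K$ with certainty.
\end{proof}

\end{document}
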